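\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcsec}{arcsec}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\src}{src}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\reals}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\bb}{\bar\beta}
\newcommand{\bt}{\bar\vartheta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Logarithmic Spiral is Optimal for\\ Average-Case Shoreline Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

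\begin{document}
\maketitle

\begin{abstract}
We determine the optimal average-case cost of shoreline search, the variant of Bellman's lost-in-a-forest problem in which an agent must reach a line of unknown direction and unknown distance. In 2005, Finch and Zhu found the best logarithmic spiral for this objective, under the conjecture that spirals are optimal. We prove this conjecture against all trajectories. Equivalently, the optimal randomized competitive ratio for finding a line in the plane is $7.03218\ldots$, and it is attained by a randomly rotated spiral.

The proof first shows that an extremal trajectory is almost convex. It then calibrates all almost convex trajectories by a potential that is propagated along straight lines. No computer search is used, and the numerical input is a short list of values of elementary functions.

\medskip
\noindent\textit{Keywords:} Shoreline Search, Average-Case Performance, Randomized Competitive Ratio, Logarithmic Spiral
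\end{abstract}

\section{Introduction}

A ship in dense fog knows that the shore is a straight line. It knows neither the direction of the shore nor how far away it is. The ship follows a trajectory at unit speed, and its cost is the time of arrival divided by the distance of the shore. One may ask for the best cost in the worst case, or on average over a uniformly random direction.

This is the \emph{shoreline problem}, and it comes in four basic versions. When the distance is known, the worst-case optimum is due to Isbell~\cite{isbell}, and the average-case optimum $3.549259\ldots$ was found by Georgiou~\cite{georgiou}. When the distance is unknown, Temerev~\cite{temerev} recently gave a computer-assisted proof that a logarithmic spiral is optimal in the worst case. The fourth version, the average case with unknown distance, remained open. Finch and Zhu~\cite{fz} showed that the best spiral has average cost $7.0321857865\ldots$, and identified the optimality of spirals as the missing step.

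In this work we supply that step. We make no assumption on the trajectory: it may cross itself, reverse its sense of rotation, move inwards, or return to its starting point. As a consequence we obtain the exact randomized competitive ratio of the shoreline problem, the planar counterpart of the constant $4.591\ldots$ for search on a line.

\subsection{Related Work}

The lost-in-a-forest problem was posed by Bellman~\cite{bellman}; see~\cite{fw} for a survey. For a shoreline at known distance, the average case was first considered by Gluss~\cite{gluss}. Conley and Georgiou~\cite{cg} treated it as Disk-Inspection and gave upper bounds by discretization. Georgiou~\cite{georgiou} then used Fermat's Principle to reduce it to a one-parameter family of curves. Treeby and Wang~\cite{tw} solved the average-case problem for a ball.

For unknown distance, Baeza-Yates, Culberson and Rawlins~\cite{bcr} proposed a spiral with worst-case ratio $13.81\ldots$. Lower bounds were given for cyclic strategies in~\cite{langetepe} and for all strategies in~\cite{temerevlb}, before the matching bound of~\cite{temerev}. That theorem does not settle the average case. Its spiral has growth rate $0.2124\ldots$, while the best spiral on average has growth rate $0.3732\ldots$.

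On a line, the optimal randomized ratio is $4.591\ldots$~\cite{bn,krt}. Restricting the shoreline to two opposite directions transfers this lower bound to the plane, and we know of no better earlier one.

We use several ideas of others. The upper bound is the computation of~\cite{fz}, which we rederive. Averaging over log-uniform distances is the usual route to randomized lower bounds in search. Unfolding the polar angle (Lemma~\ref{lem:unfold}) is taken from~\cite{temerev}, where a potential is also used to bound a rate per unit of logarithmic time. That potential is a spline in three variables, verified on about $10^6$ boxes. Our first-order conditions are a relative of the refraction law in~\cite{georgiou}.

\section{Search Problems and New Contributions}

\subsection{Problem Definition and the Main Result}

Let $u_\theta=(\cos\theta,\sin\theta)$. For $d>0$, the \emph{shoreline} $(\theta,d)$ is the line $\{P:\ip{P}{u_\theta}=d\}$.

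\begin{definition}[Search Path]
A \emph{search path} is a $1$-Lipschitz map $\gamma:[0,\infty)\to\reals^2$ with $\gamma(0)=0$. We write $T(\theta,d)$ for the first time at which it meets the shoreline $(\theta,d)$.
\end{definition}

\begin{problem}[Average-Case Shoreline Search]\label{prob:main}
Find a search path that minimizes $\sup_{d>0}\mathbb E_\theta[T(\theta,d)]/d$, where $\theta$ is uniform in $[0,2\pi)$.
\end{problem}

In the randomized version, the path is drawn from a distribution, and the adversary, who knows only the distribution, chooses both $\theta$ and $d$. The following theorem solves both versions. Its constants $R_*=7.03218\ldots$ and $b=0.37320\ldots$ are defined in Section~\ref{sec:tech}.

\begin{theorem}\label{thm:main}
There is a constant $K$ such that, for every search path and every $D>1$,
\[
\frac1{2\pi\log D}\int_1^D\!\!\int_0^{2\pi}\frac{T(\theta,d)}{d}\dd\theta\,\frac{\mathrm dd}{d}\ \ge\ R_*-\frac K{\log D}.
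\]
The spiral $r=e^{b\varphi}$ satisfies $\mathbb E_\theta[T(\theta,d)]=R_*d$ for every $d>0$.
\end{theorem}

\begin{corollary}
The spiral $r=e^{b\varphi}$ is optimal for Problem~\ref{prob:main}. The optimal randomized competitive ratio of shoreline search is $R_*$, and it is attained by rotating this spiral uniformly at random. Both statements remain true if only distances $d\ge1$ are allowed and an additive constant is permitted.
\end{corollary}

\begin{proof}
Suppose a distribution on paths has $\mathbb E[T(\theta,d)]\le Rd+B$ for all $\theta$ and all $d\ge1$. Taking expectations in Theorem~\ref{thm:main} gives $R+B/\log D\ge R_*-K/\log D$, so $R\ge R_*$. A single path, rotated uniformly, is a special case.
\end{proof}

\subsection{New Technical Contributions}\label{sec:tech}

For $z\ge1$ put $g(z)=1-1/z$ and $G(z)=\log z-1+1/z$, and let both functions vanish for $z<1$. Put $L(\beta)=\arsinh(\tan\beta)$. With $z=y\cos\beta$, consider the equations
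\begin{align}
\log z&=(2\pi-\beta-\arcsec y)\tan\beta,\label{eq:close}\\
G(z)&=g(z)\cos^2\beta+\sin\beta\cos\beta\,\frac{\arcosh y+L(\beta)}y.\label{eq:stat}
\end{align}
For $\beta\in[0.35719,0.35720]$, equation~\eqref{eq:close} determines $y$, and the difference of the two sides of~\eqref{eq:stat} changes sign on this interval. We fix a solution $(\beta_*,y_*)$ and define
\begin{gather*}
b=\tan\beta_*,\qquad C=\frac{y_*}{\sin\beta_*},\qquad R_*=C\Big(1-\frac\Lambda{2\pi}\Big),\\
\Lambda=\arcsec y_*+\beta_*-\frac{\arcosh y_*+L(\beta_*)}{y_*}+\frac{G(y_*\cos\beta_*)}b.
\end{gather*}
Numerically, $\beta_*=0.357196\ldots$, $y_*=5.78581\ldots$, $C=16.5474\ldots$ and $\Lambda=3.61302\ldots$. The values of $b$ and $R_*$ agree with~\cite{fz}. The constant $C$ is the worst-case ratio of the spiral.

\emph{From now on, paths have speed at most $C$.} In these units the spiral reaches each shoreline $(\theta,d)$ by time $d$. We reward a path for beating this deadline.

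\begin{definition}[Reward]
The \emph{reward} of a path $\gamma$ on $[t_0,t_1]$, where $t_0>0$, is
\[
\cR(\gamma)=\iint g\Big(\frac d{T(\theta,d)}\Big)\dd\theta\,\frac{\mathrm dd}d.
\]
The integral is over the shorelines that $\gamma$ reaches and that satisfy $d>\ip{\gamma(t_0)}{u_\theta}$.
\end{definition}

\begin{theorem}[Reward Bound]\label{thm:reward}
There is a constant $K'$ such that every path on $[1,D]$ with $\gamma(1)=0$ has $\cR(\gamma)\le\Lambda\log D+K'$.
\end{theorem}

Counting every outward crossing of a shoreline gives a local upper bound on the reward, which is exact on the spiral. This bound alone is too weak, because a path that oscillates radially is paid many times for the same lines. We therefore pass to a path that is extremal for the true reward (Section~\ref{sec:background}) and show that it can turn outwards only by small angles (Section~\ref{sec:extremal}). For such paths the local bound suffices, as we prove with an explicit potential (Section~\ref{sec:potential}).

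\section{Background Machinery}\label{sec:background}

\subsection{Counting Crossings}

Write $\gamma=r\,u_\varphi$, and put
\[
y=r/t,\qquad \rho=y/C,\qquad \mathrm d\ell=C\dd t/r.
\]
Suppose the speed is $C$ and $\varphi$ is nondecreasing. The unit velocity is then $v=u_\varphi\sin\beta+u_{\varphi+\pi/2}\cos\beta$ for a \emph{heading} $\beta\in[-\pi/2,\pi/2]$, and
\[
\mathrm d\log t=\rho\dd\ell,\qquad \mathrm d\log y=(\sin\beta-\rho)\dd\ell,\qquad \mathrm d\varphi=\cos\beta\dd\ell.
\]
Throughout, $z=y\cos\beta$ and $p=\tan\beta$.

The line through the agent with normal $u_{\varphi+x}$ has distance $r\cos x$. If $x>-\beta$, this distance grows at rate $C\sin(x+\beta)$. By the area formula, the lines first reached during a measurable set of times therefore have reward at most $\int n\dd\ell$ over that set, where
\begin{gather*}
n(y,\beta)=\int_{-\beta}^{\pi/2}g(y\cos x)\frac{\sin(x+\beta)}{\cos x}\dd x=I(y,\beta)\sin\beta+G(z)\cos\beta,\\
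I(y,\beta)=\int_{-\beta}^{\pi/2}g(y\cos x)\dd x.
\end{gather*}
We call this the \emph{crossing bound}. Clockwise motion is symmetric, and a slower speed multiplies $n$ by a factor in $[0,1]$.

Put $a(y)=I(y,0)$, so that $I\le2a$. For $y\ge1$ we have $a=\arcsec y-\arcosh(y)/y$, and for $z\ge1$ we have $I=a+\beta-L(\beta)/y$. As a function of $q=\sin\beta$,
\begin{equation}\label{eq:nqq}
\partial_qn=\nu(y,\beta):=I-G(z)\tan\beta,\qquad \partial_q^2n=k(z)\sec^3\beta,\qquad k:=g-G.
\end{equation}
The function $k$ is positive on $(1,4.92\ldots)$ and negative beyond. It decreases for $z\ge2$, and $k'\ge-1/8$. Finally, for a number $c$ we put
\[
H_c(y,\beta)=n(y,\beta)-\Lambda\rho-c\,(\sin\beta-\rho).
\]

\subsection{Reduction to the Reward Bound -- Proof of Theorem~\ref{thm:main}}

Run a search path at speed $C$, after waiting at the origin until time $1$. The wait increases $\int_1^D\!\int T\,d^{-2}\dd\theta\dd d$ by at most $2\pi$. We have $T/d\ge1-g(d/T)$, and a line with $d\le D$ earns a reward only if it is reached before time $D$. Theorem~\ref{thm:reward} therefore bounds this integral below by $(2\pi-\Lambda)\log D-K'$. Multiplying by $C/(2\pi\log D)$ proves the lower bound.

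On the spiral, $y=y_*$ and $\beta=\beta_*$ at all times. The coordinate $e^{b\varphi}\cos(\varphi-\theta)$ has its local maxima at $\varphi-\theta\equiv\beta_*\pmod{2\pi}$. By~\eqref{eq:close}, it sets new records exactly when $\theta-\varphi\in[-\beta_*,\arcsec y_*]$ modulo $2\pi$. Hence every line has $T\le d$, and the crossing bound is an equality. The reward per unit of $\log t$ is thus $n(y_*,\beta_*)/\sin\beta_*=\Lambda$. By self-similarity $\mathbb E_\theta[T/d]$ does not depend on $d$, so it equals $1-\Lambda/2\pi$. At unit speed this is $R_*$. \qed

\subsection{Reduction to Extremal Arcs}\label{sec:arcs}

A \emph{lifted path} is a path with $r>0$ and $y\le C$, whose angle $\varphi$ is regarded as a continuous real function. Its shorelines have directions $\theta\in\reals$, not identified modulo $2\pi$. Put $x_\theta=r\cos(\theta-\varphi)$ if $|\theta-\varphi|<\pi/2$, and $x_\theta=0$ otherwise. Let $h_t(\theta)$ be the maximum of $x_\theta$ up to time $t$, kept constant for $t\ge t_1$. The reward is defined as before with $x_\theta$ in place of $\ip\gamma{u_\theta}$, and by Fubini's theorem
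\begin{equation}\label{eq:reward}
\cR=\int_\reals\int_{t_0}^\infty\Big[\Big(\frac1t-\frac1{h_t(\theta)}\Big)_+-\Big(\frac1t-\frac1{h_{t_0}(\theta)}\Big)_+\Big]\dd t\dd\theta.
\end{equation}
Lifting a planar path does not decrease its reward. The crossing bound holds for lifted paths too.

\begin{lemma}[Unfolding, after~\cite{temerev}]\label{lem:unfold}
Replacing $\varphi$ by $\hat\varphi$, where $\hat\varphi'=\sqrt{C^2-r'^2}/r$, does not decrease the reward of a lifted path.
\end{lemma}

\begin{proof}
By~\eqref{eq:reward} it suffices to compare the measures of the sets $\{\theta:h_t(\theta)>d\}$. Such a set is a union of open intervals with centres $\varphi(s)$ and radii $\alpha_s=\arccos(d/r(s))$. Suppose two of the new intervals lie in a component of length $\lambda$ of the new union. Then $|\varphi(s)-\varphi(s')|+\alpha_s+\alpha_{s'}\le|\hat\varphi(s)-\hat\varphi(s')|+\alpha_s+\alpha_{s'}\le\lambda$. So the old intervals belonging to this component fit in one interval of length $\lambda$. Now sum over the components.
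\end{proof}

Put $y_1=6.75$. Above this level the crossing bound is already good enough.

\begin{lemma}\label{lem:high}
If $y_1\le y\le C$ and $c=a(y)-0.022$, then $H_c(y,\beta)<0$ for all $\beta$.
\end{lemma}

The proof is in Appendix~\ref{app:high}. Fix $\varepsilon\in(0,1/2)$. Let $V_0$ be a Lipschitz function on $[0,C]$ that is constant on $[0,\varepsilon]$ and satisfies $-yV_0'=a-0.022$ on $[y_1,C]$. Its values in between are chosen in Section~\ref{sec:finish}. For a path on $[t_0,t_1]$ define the \emph{duration} $\tau=\log(t_1/t_0)$ and the \emph{excess}
\[
X=\cR-\Lambda\tau+V_0(y(t_1))-V_0(y(t_0)).
\]
An \emph{arc} is a lifted path with $\varepsilon\le y\le y_1$ whose two endpoints have $y\in\{\varepsilon,y_1\}$.

\begin{lemma}\label{lem:split}
Let $\gamma$ be a planar or lifted path with $y\le C$ whose endpoints have $y\notin(\varepsilon,y_1)$. Then $X(\gamma)\le\sum_jX(\gamma_j)$, where $\gamma_j$ are the arcs given by the components of $\{t:\varepsilon<y<y_1\}$.
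\end{lemma}

\begin{proof}
A line first reached inside a component is counted, with the same weight, in the reward of that arc. On the remaining times we use the crossing bound. Their contribution to the excess is nonpositive, because $n=0$ for $y\le\varepsilon$, and by Lemma~\ref{lem:high} for $y\ge y_1$.
\end{proof}

\begin{lemma}\label{lem:exist}
Suppose some arc has $X>\eta\tau$, where $\eta>0$. Then there are $\kappa>\eta$, $\delta>0$ and an arc $\gamma$ on $[1,t_1]$, with speed $C$ and nondecreasing angle, with the following property. Every lifted path whose endpoints have $y\in\{\varepsilon,y_1\}$ satisfies $X\le\kappa\tau+\delta\tau^2$, and $\gamma$ attains equality.
\end{lemma}

\begin{proof}
Choose $\delta$ so small that the supremum $\kappa$ of $X/\tau-\delta\tau$ over arcs exceeds $\eta$. By scaling, take $t_0=1$. The ratio $X/\tau$ is bounded above, by the crossing bound. A sufficiently short arc has both ends on the same level, and it has $X\le0$. Near $\varepsilon$ this is clear, and near $y_1$ it follows from the strict inequality in Lemma~\ref{lem:high}.

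A maximizing sequence therefore has durations in a compact subset of $(0,\infty)$. Since~\eqref{eq:reward} is continuous under uniform convergence, the Arzel\`a--Ascoli theorem gives a maximizer. We unfold it by Lemma~\ref{lem:unfold}. The inequality extends from arcs to the other paths by Lemma~\ref{lem:split}.
\end{proof}

We call such a $\gamma$ an \emph{extremal arc}. The paths it is compared with are not confined to $\varepsilon\le y\le y_1$.

\section{Extremal Arcs are Almost Convex}\label{sec:extremal}

Throughout this section $\gamma$ is an extremal arc, and $\vartheta=\varphi-\beta$ is the angle of its outward normal. Convexity of the arc would mean that $\vartheta$ is nondecreasing.

\subsection{Tension and Forces}

Let $\src(t,\theta)$ be the last time $s\le\min(t,t_1)$ with $x_\theta(s)=h_t(\theta)$. Let $\mathbf f$ be the vector measure on $[1,t_1]$ obtained by pushing forward, under $\src$, the measure $u_\theta\,h_t(\theta)^{-2}\dd t\dd\theta$ on the set $\{(t,\theta):t\ge1,\ h_t(\theta)>t\}$. One can think of the arc as a string pulled by the forces $\mathbf f$. Put
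\[
A(s)=\int_\reals g\Big(\frac{h_s(\theta)}{T_1(s,\theta)}\Big)\dd\theta,\qquad T_1(s,\theta)=\inf\{t>s:x_\theta(t)\ge h_s(\theta)\},
\]
with $\inf\emptyset=\infty$. Only directions with $|\theta-\varphi(s)|<\pi/2$ contribute. We have $h_s(\theta)\le y_1s$, and $h_s(\theta)\le y_1s\cos(\theta-\varphi(s))$ for $\theta\ge\varphi(s)$. Hence
\begin{equation}\label{eq:A}
\Lambda-A\ \ge\ \Lambda-a(y_1)-\tfrac\pi2g(y_1)\ >\ 1.237.
\end{equation}

\begin{lemma}\label{lem:tension}
There is a continuous function $w>0$ such that $\mathrm d(wv)=-C\dd\mathbf f$ on $(1,t_1)$ and
\begin{equation}\label{eq:tension}
t\,w\,(1-\rho\sin\beta)\ \ge\ \Lambda-A(t).
\end{equation}
Moreover, $\vartheta$ has bounded variation and no downward jumps.
\end{lemma}

\begin{proof}
Let $\zeta$ be Lipschitz with $\zeta(1)=0$, and traverse $\tilde\gamma=\gamma+\epsilon\zeta$ at speed $C$. Let $\tilde t(s)$ be the time at which it passes parameter $s$, extended with slope $1$ beyond $t_1$. Keeping the sources fixed in~\eqref{eq:reward}, we see that up to a constant the new reward is at least
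\[
\iint_{h_s(\theta)>s}\Big(\frac1{\tilde t(s)}-\frac1{\ip{\tilde\gamma(\src(s,\theta))}{u_\theta}}\Big)\tilde t'(s)\dd s\dd\theta,
\]
with equality at $\epsilon=0$. This minorant is smooth in $\epsilon$. Its derivative at $0$ is $\int\ip\zeta{\mathrm d\mathbf f}-\frac1C\int w_0\ip v{\zeta'}\dd s$, where
\[
w_0(s)=\int_s^\infty\frac{|\{\theta:h_t(\theta)>t\}|}{t^2}\dd t-\int_\reals\Big(\frac1s-\frac1{h_s}\Big)_+\mathrm d\theta=\iint_{s<T(\theta,d)<d}\frac{\mathrm d\theta\dd d}{d^2}.
\]
Preserving $\log y(t_1)$ is one scalar constraint, and its differential is nonzero because $y(t_1)<C$. Put $\Lambda'=\Lambda+\kappa+2\delta\tau$. By Lemma~\ref{lem:exist} there is a Lagrange multiplier $\lambda$ such that $wv=C\mathbf p$ almost everywhere, where
\[
w=w_0+\frac{\Lambda'+\lambda}{t_1},\qquad \mathbf p(s)=\mathbf f((s,t_1])+\lambda\frac{\gamma(t_1)}{|\gamma(t_1)|^2}.
\]

Put $\mathcal N=sw-\ip\gamma{\mathbf p}=sw(1-\rho\sin\beta)$. Then $\mathcal N(t_1)=\Lambda'$ and $\mathrm d\mathcal N=s\dd w+\ip\gamma{\mathrm d\mathbf f}$. Hence
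\[
\Lambda'-\mathcal N(s)=\int_\reals\Big[\int_{T_1}^\infty\frac{\mathbf 1_{h_t>t}}{h_t}\dd t-\int_{d>h_s,\ T<d}\frac T{d^2}\dd d\Big]\mathrm d\theta.
\]
The bracket equals $g(h_s/T_1)$. To see this, integrate over $t\ge T_1$ the identity
\[
\frac{\mathbf 1_{h_t>t}}{h_t}=\frac{\mathbf 1_{h_s>t}}{h_s}+\frac{\mathbf 1_{h_s\le t<h_t}}t-\int_{h_s}^{h_t}\mathbf 1_{d>t}\frac{\mathrm dd}{d^2}.
\]
So $\mathcal N=\Lambda'-A$, which proves~\eqref{eq:tension}. By~\eqref{eq:A}, $w$ is bounded away from $0$, and so $v=C\mathbf p/w$ and $\vartheta$ have bounded variation.

A jump of $v$ at $s$ requires an atom of $\mathbf f$. Then some positive $x_\theta$ has a local maximum at $s$. Since $x_\theta'=C\sin(\theta-\vartheta)$, this gives $\vartheta(s^-)\le\theta\le\vartheta(s^+)$.
\end{proof}

\subsection{Bounds on the Lag}

Take $\vartheta$ right-continuous, and define
\[
\bt(t)=\sup_{s\le t}\vartheta(s),\qquad \mu=\bt-\vartheta\ge0,\qquad \bb=\varphi-\bt=\beta-\mu.
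\]
We call $\mu$ the \emph{lag}. It vanishes identically on a convex arc.

We need two functions of a pair $(y,\beta)$. The first is the net outward force,
\[
F(y,\beta)=\int_{-\beta<x<\pi/2,\ y\cos x>1}\frac{\cos(x+\beta)}{\cos^2x}\dd x.
\]
The second is $\sigma=(1/\rho-\sin\beta)/\cos\beta\in(0,\infty]$. In the Cartesian frame $x=r\cos\beta$, $\xi=r\sin\beta$ we have $\sigma=(Ct-\xi)/x$. Thus $\sigma$ is constant along a straight line traversed at speed $C$. On such a line
\[
z=\frac C{\sigma+p},\qquad y=m\sec(\beta-\arccot\sigma),\qquad m:=\frac C{\sqrt{1+\sigma^2}}.
\]
Put $\psi(\beta)=\min\{1.83(\beta-0.5)_+,\,0.8\}$. The next lemma is proved in Appendix~\ref{app:force}.

\begin{lemma}\label{lem:force}
Let $y\le y_1$.
\begin{enumerate}
\item[(a)] $F\ge-\psi(\beta)(y-3.94)_+\ge-2.25$.
\item[(b)] $F\ge0$ if $\sigma\ge11$.
\item[(c)] If $y>3.94$, $0\le B\le0.63$ and $B+0.5\le\beta\le B+0.66$, then
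\[
1.8B\Big[2\cos\beta+B\Big(\frac{3.94(\sin\beta-\rho)}{y-3.94}-\rho\Big)\Big]\ge\psi(B+0.5).
\]
\item[(d)] If $y\ge3.94$, $\beta\ge0.5$ and $\sigma\ge3.61$, then $0.232\,[3.94\sin\beta+y(\sin\beta-2\rho)]\ge\psi(\beta)$.
\end{enumerate}
\end{lemma}

Define
\[
\Theta(y,\beta)=1.177\,(\beta-0.5)^2\,(1-3.94/y)_+\,(1-\rho\sin\beta).
\]
It is nondecreasing in both variables for $y\le y_1$ and $0.5\le\beta\le1.13$.

\begin{proposition}\label{prop:lag}
Wherever $\mu>0$ we have $\bb\ge0.5$, $\sigma(y,\bb)\le11$ and $\sin\mu\le0.123$. If in addition $\bb\le1.13$, then $\sin\mu\le\Theta(y,\bb)$.
\end{proposition}

\begin{proof}
The lag has no upward jumps, so $\{\mu>0\}$ is a union of intervals that start with $\mu=0$. Fix one of them, and work on it as long as $\mu\le0.16$. There $\bt$ is constant and $\bb$ is nondecreasing. Also $\sigma=\sigma(y,\bb)$ is nonincreasing, because $\mathrm d\sigma$ has the sign of $1-\cos\mu-\sigma\sin\mu$.

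For $\bt\le\theta<\varphi+\pi/2$, the function $x_\theta$ has never decreased, so its source is the current point. These directions contribute $F(y,\bb)r^{-2}\dd t$ to $\ip{\mathrm d\mathbf f}{u_{\bt}}$. Any other force acting on the interval has $\bt-0.16\le\theta<\bt$, since the left derivative of $x_\theta$ at a source is nonnegative. Its contribution is therefore nonnegative. As $\ip v{u_{\bt}}=\sin\mu$, Lemma~\ref{lem:tension} shows that $\Pi=tw\sin\mu$ satisfies
\[
\mathrm d\Pi\le\big(\rho\,\Pi-F(y,\bb)/y\big)\dd\ell.
\]
The interval must thus begin in the closure of $\{F<0\}$. By Lemma~\ref{lem:force}(a,b), we have $\bb\ge0.5$ and $\sigma\le11$ throughout. In particular $y$ increases on the interval.

By Lemma~\ref{lem:force}(a,c,d), the two right-hand sides below are supersolutions of this differential inequality. Hence
\begin{align*}
\Pi&\le1.8(\bb-0.5)^2(1-3.94/y)_+&&\text{while }\bb\le1.13,\\
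\Pi&\le0.232\,(y-3.94)_+^2/y&&\text{while }\sigma\ge3.61.
\end{align*}
One of them always applies, because $\bb\ge1.13$ and $y\le y_1$ imply $\sigma\ge3.61$. By~\eqref{eq:tension},
\begin{equation}\label{eq:mu}
\sin\mu\le\Pi\,(1-\rho\sin\bb)/(\Lambda-A).
\end{equation}
With~\eqref{eq:A}, the right side is at most $0.152$, its largest value being at $(y,\bb)=(y_1,1.13)$. So $\mu$ never reaches $0.16$, and the above holds on the whole arc.

We can now improve~\eqref{eq:A}. If $\theta<\bt(s)-0.16$, then $x_\theta$ strictly decreases after time $s$ until it vanishes, so $\theta$ does not contribute to $A(s)$. Therefore $A\le I(y,\bb)+0.16\,g(y_1)$. For $\bb\le1.13$ this gives $\Lambda-A\ge1.53$, and~\eqref{eq:mu} gives $\sin\mu\le\Theta(y,\bb)\le0.123$. For $\bb\ge1.13$ we use $I\le2a(y_1)$. This gives $\Lambda-A\ge1.4$, and again $\sin\mu\le0.123$.
\end{proof}

\section{A Potential Propagated Along Straight Lines}\label{sec:potential}

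We look for a function $V(y,\beta)$ to be evaluated at the state $(y,\bb)$. It should be nondecreasing in $\beta$, so that turning inwards lowers it. It should also make the quantity
\[
\cD(y,\beta,\mu)=yV_y\,(\sin(\beta+\mu)-\rho)+V_\beta\cos(\beta+\mu)+n(y,\beta+\mu)-\Lambda\rho
\]
nonpositive for every \emph{admissible} triple. By this we mean that $\mu=0$, or that $0<\mu\le\pi/2-\beta$ and the conclusions of Proposition~\ref{prop:lag} hold with $\bb=\beta$.

\subsection{Propagation}

The equation $\cD(y,\beta,0)=0$ is a transport equation along the straight lines $\sigma=\mathrm{const}$. It determines $V$ from its values at one heading $\beta_0$. The two conditions on $V$ then reduce to the sign of single and double integrals of $F$.

\begin{lemma}\label{lem:transport}
Let $V$ solve $\cD(y,\beta,0)=0$, with $-yV_y(y,\beta_0)=c(y)$ continuous. Put $\Sigma=V_\beta$. There is a function $P$ such that, along each line $\sigma=\mathrm{const}$,
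\[
\frac{\mathrm d\Sigma}{\mathrm dp}=P,\qquad \frac{\mathrm dP}{\mathrm d\beta}=\frac FC,
\]
with initial values $\Sigma=-H_c/\cos\beta_0$ and $P=(c-\nu)\cos^2\beta_0-H_c\sin\beta_0$ at $\beta_0$.

Moreover, suppose that $\beta\ge0$, $0<\mu\le\pi/2-\beta$ and $\Sigma,P\ge0$. Then $\cD(y,\beta,\mu)\le0$ provided that $z\le1$ or
\[
CP\ \ge\ Z:=\frac{C\,(z/4-G(z))\tan(\mu/2)}{1-p\tan(\mu/2)}.
\]
\end{lemma}

\begin{proof}
Use the frame $(x,\xi)$, and put $\Phi(x,\xi,t)=V-\Lambda\log t$ and $x_\alpha=x\cos\alpha+\xi\sin\alpha$. Define the $C^1$ functions
\[
N=\int_0^\pi g(x_\alpha/t)\frac{\sin\alpha}{x_\alpha}\dd\alpha,\qquad N^\perp=\int_0^\pi g(x_\alpha/t)\frac{\cos\alpha}{x_\alpha}\dd\alpha.
\]
With $\partial=\partial_\xi+\partial_t/C$, the transport equation reads $\partial\Phi=-N$. Put $W=-x\Phi_t/C$ and $P=-x(N^\perp+\Phi_x)$. Since $xN-\xi N^\perp=G(z)$, we have
\[
\Sigma=x\Phi_\xi-\xi\Phi_x=pP+W-G(z).
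\]

Scale to $x=1$, so that $\partial=\mathrm d/\mathrm dp$. From $N_x=N^\perp_\xi$ we get
\begin{gather*}
C\,\partial P=-N^\perp_t=\int_{x_\alpha>t}\frac{\cos\alpha}{x_\alpha^2}\dd\alpha=F\cos^2\beta,\\
C\,\partial W=N_t=-\int_{x_\alpha>t}\frac{\sin\alpha}{x_\alpha^2}\dd\alpha,\qquad C\,\partial G(z)=-(z-1)_+.
\end{gather*}
Also $\int_{x_\alpha>t}(\sin\alpha-p\cos\alpha)x_\alpha^{-2}\dd\alpha=(z-1)_+$, as the integrand is the derivative of $1/x_\alpha$. Hence $\partial\Sigma=P$. The initial values follow from the transport equation together with $x\Phi_x=-c\cos^2\beta-\Sigma\sin\beta\cos\beta$ and $xN^\perp=\nu\cos^2\beta$.

For the velocity $(\sin\mu,\cos\mu)$, the crossing bound also counts the directions $\alpha\in(-\mu,0)$. Thus
\[
\cD\cos\beta=-W(1-\cos\mu)-P\sin\mu+x\int_{-\mu}^0g(x_\alpha/t)\frac{\sin(\alpha+\mu)}{x_\alpha}\dd\alpha.
\]
The last term vanishes if $z\le1$. It is at most $(z/4)(1-\cos\mu)$ in any case, because $g(s)/s\le1/4$. Now use $W\ge G(z)-pP$ and $p\tan(\mu/2)\le1/2$.
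\end{proof}

\subsection{The Potential}

Put $\sigma_1=3.11$, and divide $(0,y_1]\times[-\pi/2,\pi/2]$ into the regions
\[
\Omega_1=\{\sigma\ge\sigma_1\},\qquad \Omega_2=\{\sigma<\sigma_1,\ \beta\le\beta_*\},\qquad \Omega_3=\{\sigma<\sigma_1,\ \beta>\beta_*\}.
\]
The state of the spiral lies on the common boundary of $\Omega_2$ and $\Omega_3$. With $\Delta=y-y_*$, put
\[
e(y)=\max\{-0.034\Delta,\ 0.024\Delta\},\qquad \chi(\sigma)=\big(\min\{1.2(\sigma-\sigma_1),\ 0.6,\ 3(11.2-\sigma)\}\big)_+.
\]

\begin{definition}[The potential $V$]\leavevmode
\begin{itemize}
\item On $\Omega_3$, $V$ depends only on $y$, and $-yV_y=\nu(y,\beta_*)+e(y)$.
\item On $\Omega_2$, $V$ is propagated from these values at $\beta_0=\beta_*$.
\item On $\Omega_1$, $V$ is propagated from $\beta_0=0$, with $c(y)=a(y)+\chi(C/y)/C$. The additive constant is chosen so that $V$ is continuous between $\Omega_1$ and $\Omega_2$.
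\end{itemize}
\end{definition}

The only discontinuity of $V$ is along $\Gamma=\{\sigma=\sigma_1,\ \beta>\beta_*\}$.

\begin{proposition}\label{prop:V}
The function $V$ is bounded, and it is $C^1$ up to the boundary of each region for $y>0$. It is nondecreasing in $\beta$, including across $\Gamma$. On the closure of each region, $\cD\le0$ for all admissible triples. The oscillation of $V(\varepsilon,\cdot)$ is $O(\varepsilon)$.
\end{proposition}

The proof is in Appendix~\ref{app:V}.

\subsection{The Optimal Reward -- Proof of Theorem~\ref{thm:reward}}\label{sec:finish}

Take $V_0(y)=V(y,\beta_*)$ on $[\varepsilon,y_1]$, extended as in Section~\ref{sec:arcs}. Suppose some arc has $X>\eta\tau$ with $\eta>0$, and let $\gamma$ be the extremal arc of Lemma~\ref{lem:exist}.

Along $\gamma$ the state $(y,\bb)$ has bounded variation, and $\mathrm d\bb=\cos\beta\dd\ell-\mathrm d\bt$ with $\mathrm d\bt\ge0$. We apply the chain rule for functions of bounded variation~\cite[Theorem~3.96]{afp} in each region. By monotonicity of $V$, the measure $\mathrm d\bt$, including its jumps, can only lower $V$. Near $\Gamma$ we have $\partial\sigma/\partial\beta=\sigma p-1>0$, so $\sigma$ is nonincreasing along the arc there. Hence $\Gamma$ is crossed only from $\Omega_1$ into $\Omega_3$, and $V$ drops at such a crossing. Propositions~\ref{prop:lag} and~\ref{prop:V} now give
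\[
\mathrm dV(y,\bb)\le-\big(n(y,\beta)-\Lambda\rho\big)\dd\ell.
\]
With the crossing bound, it follows that
\[
X(\gamma)\le(V-V_0)\big|_{\mathrm{start}}-(V-V_0)\big|_{\mathrm{end}}.
\]

If $\gamma$ starts on the level $y_1$, then $\sin\bb\le y_1/C$ at the start. The state then has $\bb\le\beta_*$ or lies in $\Omega_3$, so $V\le V_0$. If $\gamma$ ends on the level $y_1$, then $\sin\beta\ge y_1/C$ at the end. Either $\mu=0$ or $\bb\ge0.5$, so $\bb\ge\beta_*$ and $V\ge V_0$. An endpoint on the level $\varepsilon$ contributes $O(\varepsilon)$.

Since $X(\gamma)>0$, some endpoint lies on the level $\varepsilon$, and $y$ reaches $1$. As $|\mathrm dy/\mathrm d\log t|\le2C$, the duration is bounded below independently of $\varepsilon$. Hence $\eta<X(\gamma)/\tau\le K''\varepsilon$ for an absolute constant $K''$. We conclude that every arc has $X\le K''\varepsilon\tau$.

Now take a path on $[1,D]$ with $\gamma(1)=0$. Extend it radially outwards until $y\ge y_1$, which happens by time $2D$. By Lemma~\ref{lem:split},
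\[
\cR\le(\Lambda+K''\varepsilon)\log(2D)+\operatorname{osc}V_0.
\]
The last term is bounded independently of $\varepsilon$. Letting $\varepsilon\to0$ completes the proof. \qed

\subsection{Numerical Accuracy}

The equality at the spiral follows from the exact relations defining $\beta_*$, $y_*$, $C$ and $\Lambda$. Every other estimate is reduced, by monotonicity or convexity, to values of elementary functions at the stated points. Bounds are rounded in the safe direction, and six significant digits suffice to check them.

\section{Discussion}

With Theorem~\ref{thm:main}, all four basic versions of the single-agent shoreline problem have known optimal values. When the distance is unknown, a logarithmic spiral is optimal both in the worst case and on average. Randomization lowers the ratio from $13.81\ldots$ to $7.03\ldots$, at the price of a worst-case ratio of $16.54\ldots$ for the spiral that is used.

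Our argument does not address the uniqueness of the optimal strategy. It also leaves open the problem for two agents, where the double spiral of~\cite{bs} is the natural candidate.

\appendix

\section{Proofs Omitted from Section~\ref{sec:background}}\label{app:high}

\begin{proof}[Proof of Lemma~\ref{lem:high}]
Put $\omega(y)=(\Lambda-a(y))\rho$, so that $\omega'=(\Lambda-\arcsec y)/C$. The function $s=n-a\sin\beta$ is even in $\beta$, and $H_c=s-\omega+0.022(\sin\beta-\rho)$. So we may assume $\beta\ge0$.

We first show that $H_c$ decreases in $y$. For $z\ge1$ we have $ys_y=\cos\beta+(L(\beta)\sin\beta-1)/y$. This is at most $1-1/y$, because $L(\beta)\cot(\beta/2)$ increases in $\beta$ and is below $y$ at $\beta=\arcsec y$. For $z<1$ we have $ys_y\le\arcosh(y)/y\le1-1/y$. Finally, $1-1/y<y\omega'$ holds at $y_1$, where it reads $0.851\ldots<0.893\ldots$, and the right side grows faster.

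It remains to treat $y=y_1$. There $H_c(y_1,0)<-0.0019$ and $H_c(y_1,\pi/2)<-0.0002$. For $\beta\le0.3$ we have $k(z)\le-0.173$, so~\eqref{eq:nqq} gives
\[
H_c\le-0.0019+0.022\sin\beta-0.173(1-\cos\beta)<-0.0005.
\]
It also gives $\partial_qH_c<0$ at $\beta=0.3$. Beyond that point $H_c$ is first concave and then convex in $q$, so its maximum is at an endpoint.
\end{proof}

\section{Proofs Omitted from Section~\ref{sec:extremal}}\label{app:force}

\begin{proof}[Proof of Lemma~\ref{lem:force}]
Clearly $F\ge0$ for $\beta\le0$. For $z\le1$, $F$ equals $0$ or $2\cos\beta\arcosh y$. For $z\ge1$,
\begin{equation}\label{eq:F}
F=f_y(p)\cos\beta,\qquad f_y(p)=\arcosh y+\arsinh p+p\sqrt{1+p^2}-yp.
\end{equation}

(a) The function $f_y(p)$ is concave in $y\ge1$. It is convex in $p\ge0$, with derivative $2\sqrt{1+p^2}-y$. We have $f_1\ge0$ and $\min f_{3.94}=0.0035\ldots>0$. The tangents to $f_{y_1}$ at $p=0.55$ and $p=2.15$ give
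\begin{align*}
f_{y_1}(p)\cos\beta&\ge2.494\cos\beta-4.468\sin\beta\ge-5.12(\beta-0.5)_+,\\
f_{y_1}(p)\cos\beta&\ge-0.993\cos\beta-2.008\sin\beta\ge-2.241.
\end{align*}
Concavity in $y$ completes the proof.

(b) Assume $p>0$ and $z>1$. Then $p<5.55$ and $\arcosh y\ge\arsinh p$. Also
\[
(z-1)\sqrt{1+p^2}\le\frac{(5.55-p)(1+p)}{11+p}\le0.85<\frac{2\arsinh p}p.
\]
Since $f_y(p)=\arcosh y+\arsinh p-p\sqrt{1+p^2}\,(z-1)$, it follows that $F\ge0$.

(c) The bracket decreases in $y$, so it is at least $2\cos\beta+B(1.402\sin\beta-0.98)$. This decreases in $\beta$; let $j(B)$ be its value at $\beta=B+0.66$. The function $j$ decreases, and $j(0.437)>1.029$, which settles $B\le0.437$. On $[0.437,0.63]$ the function $Bj(B)$ is concave, with end values above $0.449$ and $0.494$. This settles the rest.

(d) We have $\sin\beta/\rho=\sigma\sin\beta\cos\beta+\sin^2\beta$. For $\sigma=3.61$ this is concave on $[0.5,1.13]$, and it exceeds $1.74$, $2.2$ and $2.2$ at $\beta=0.5$, $0.75$ and $1.13$. For $\beta\ge1.13$, the bound $y\le y_1$ gives $\sin\beta\ge2.2\rho$. So the bracket is at least $2.93\sin\beta$ for $\beta\le0.75$, and at least $4.298\sin\beta$ for $\beta\ge0.75$. In these two ranges, $\psi/\sin\beta$ is at most $0.672$ and $0.993$ respectively.
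\end{proof}

\section{Proofs Omitted from Section~\ref{sec:potential}}\label{app:V}

We prove Proposition~\ref{prop:V} one region at a time. Admissible triples in $\Omega_2$ have $\mu=0$, and so do those in $\Omega_1$ with $\beta<0.5$ or $\sigma>11$. For these, $\cD=0$ by construction.

\subsection{The Region $\Omega_3$}

Here $y>5.07$. Put
\[
E(y)=(\Lambda-\nu(y,\beta_*))\rho-G(y\cos\beta_*)/\cos\beta_*.
\]
Then $E(y_*)=0$ by the definition of $\Lambda$, and $E'(y_*)=0$ is equation~\eqref{eq:stat}. With $z=y\cos\beta_*$,
\[
E''=\frac{b-(y^2-1)^{-1/2}}{Cy}+\frac{z-2}{z^3}\cos\beta_*.
\]
The first term lies in $[0.00177,0.00236]$. The second decreases, and equals $0.02404\ldots$, $0.02012\ldots$ and $0.01601\ldots$ at $y=5.07$, $y_*$ and $y_1$. For $c=\nu(y,\beta_*)+e$, the quantity $Q=-H_c(y,\beta_*)=E-e\Delta/C$ therefore satisfies
\begin{equation}\label{eq:Q}
0.0129\le Q/\Delta^2\le0.0154\quad(\Delta<0),\qquad 0.0073\le Q/\Delta^2\le0.0099\quad(\Delta>0).
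\end{equation}

In this region $\cD(y,\bb,\mu)=H_c(y,\beta)$ with $\beta=\bb+\mu$. By~\eqref{eq:nqq},
\[
H_c=-Q+J(y,\beta)-e\,(\sin\beta-\sin\beta_*),\qquad J(y,\beta)=\int_{\beta_*}^\beta(\sin\beta-\sin x)\frac{k(y\cos x)}{\cos^2x}\dd x.
\]
As a function of $q$, $J(y_*,\cdot)$ starts with value and slope $0$, and it is first concave and then convex. From the closed form of $n$,
\[
J(y_*,0.85)<-0.0003,\qquad J(y_*,1)<0.0052,\qquad J(y_*,1.125)<0.0151.
\]
Thus $J(y_*,\beta)\le0$ on $[\beta_*,0.85]$. Taking chords in $q$, we also get $J(y_*,\beta)\le0.039(\beta-0.85)$ on $[0.85,1]$ and $J(y_*,\beta)\le0.067(\beta-0.85)$ on $[1,1.125]$. We will use the function
\[
J_1(\beta)=\int_{\beta_*}^\beta\frac{\sin\beta-\sin x}{\cos x}\dd x=(L(\beta)-L(\beta_*))\sin\beta+\log\frac{\cos\beta}{\cos\beta_*},
\]
which is increasing and convex in $q$.

On the closure of $\Omega_3$ we have $\bb\le\arccot\sigma_1+\arccos(m_1/y)$, where $m_1=5.0653\ldots$ is the value of $m$ at $\sigma_1$. This bound is concave in $y$. It is below $0.8156$ at $y_*$, where its slope is below $0.314$. At $y_1$ it equals $\beta_1:=1.0332\ldots$, and $\Theta(y_1,\beta_1)<0.0905$.

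\emph{Case $\Delta\le0$.} Since $\Theta(y_*,0.8156)<0.028$, we have $\beta\le0.845$. Then $J_1(\beta)\le0.268(\sin\beta-\sin\beta_*)$. From $k'\ge-1/8$ we get
\[
H_c\le J(y_*,\beta)+|\Delta|\big(J_1(\beta)/8-0.034(\sin\beta-\sin\beta_*)\big)\le0.
\]

\emph{Case $\Delta\ge0$.} We have $\mu\le0.0907$, so $\beta\le1.125$. Moreover,
\[
\sin\mu\le0.878\,(0.3156+0.314\Delta)^2\,(0.3191+0.118\Delta).
\]
The right side is convex. It is below $0.028$ at $\Delta=0$ and below $0.081$ at $\Delta=0.55$. Together with $\mu\le0.0907$, this gives $\mu\le0.0344+0.106\Delta$ for all $\Delta\ge0$. Hence $\beta\le0.85+0.42\Delta$.

In the integral for $J$ we have $k'\le0$ throughout, and $k'\le-0.1$ for $x\le1$. Therefore
\[
H_c\le J(y_*,\beta)-\Delta\big(0.1\,J_1(\min\{\beta,1\})+0.024(\sin\beta-\sin\beta_*)\big).
\]
This is nonpositive for $\beta\le0.85$. The coefficient of $\Delta$ exceeds $0.0204$ for $\beta\ge0.85$, and $0.0292$ for $\beta\ge1$. Since $0.0204/0.42>0.039$ and $0.0292/0.42>0.067$, we get $H_c\le0$ in the remaining cases too.

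Along the line $\Gamma$, the value of $V$ from $\Omega_1$ minus the value from $\Omega_3$ starts at $0$, and its derivative in $\ell$ is $-H_c\ge0$. So $V$ jumps upwards when $\beta$ increases across $\Gamma$.

\subsection{The Region $\Omega_2$}

The initial values at $\beta_*$ are $\Sigma_*=Q/\cos\beta_*$ and $P_*=e\cos^2\beta_*+Q\sin\beta_*\ge0$. They are taken at a level with $-0.716<\Delta<0.965$. By~\eqref{eq:Q},
\begin{align*}
\Sigma_*&\ge0.0137\Delta^2,&P_*&\le0.0337|\Delta|&&(\Delta\le0),\\
\Sigma_*&\ge0.0077\Delta^2,&P_*&\le0.0245\Delta&&(\Delta\ge0).
\end{align*}
In both cases $\Sigma_*\ge12P_*^2$.

For $|\beta|\le\beta_*$ and $5.06\le y\le y_1$, the function $f_y(p)$ of~\eqref{eq:F} decreases in $p$, and $f_y(b)$ decreases in $y$. So on this range
\[
C\,\frac{\mathrm d^2\Sigma}{\mathrm dp^2}=F\cos^2\beta\ge f_{y_1}(b)\cos^3\beta_*>0.69.
\]
For $\beta<-\beta_*$, $\Sigma$ is still convex in $p$. Since $CP_*/0.69<2b$, we conclude that $\Sigma\ge\Sigma_*-CP_*^2/1.38\ge0$.

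\subsection{The Region $\Omega_1$ for $\beta\le0$}

Let $y_0=C/\sigma\le C/\sigma_1=5.3207\ldots$ be the level at $\beta=0$. There
\[
P=\chi/C,\qquad \Sigma=S(y_0)-\chi y_0/C^2,\qquad\text{where } S(y)=\omega(y)-G(y).
\]
We have $S\ge0$ on $(0,1.5]$, since $\omega\ge0.2y$ and $G\le0.073$ there, with $G=0$ for $y\le1$. The derivative $S'=(\Lambda-\arcsec y)/C-(y-1)/y^2$ is negative on $[1.4,5.33]$, as one sees by bounding each term on $[1.4,4.2]$ and on $[4.2,5.33]$. We also have
\[
S(3.5)>0.071,\qquad S(4.58)>0.019,\qquad S(C/\sigma_1)>0.0002,\qquad S'(C/\sigma_1)<-0.0177,
\]
and $S''\ge0.019$ on $[4.58,5.33]$.

For $\beta\le0$, $\Sigma$ is convex in $p$. If $y_0\ge1$, then $z\ge y_0$, and~\eqref{eq:F} gives
\begin{equation}\label{eq:Fneg}
F\ge\cos\beta\,\log y_0+|p|(y_0-1).
\end{equation}

\emph{Case $y_0\ge3.5$.} Here~\eqref{eq:Fneg} gives $F\cos^2\beta\ge\log y_0$ for $|p|\le1$. Hence
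\[
\Sigma\ge S(y_0)-\frac{\chi y_0}{C^2}-\frac{\chi^2}{2C\log y_0}.
\]
For $y_0\le4.58$, the subtracted terms total less than $0.0188<S(y_0)$. For $y_0=C/\sigma_1-\lambda\ge4.58$, we have $\chi\le3.732\lambda/y_0$. The subtracted terms then total at most
\[
0.0137\lambda+0.0132\lambda^2\le0.0177\lambda+0.0095\lambda^2\le S(y_0).
\]

\emph{Case $1.477\le y_0\le3.5$.} Here~\eqref{eq:Fneg} gives $\int_{-1}^0F\dd\beta\ge0.841\log y_0+0.615(y_0-1)>0.6$. So $P<0$ at $\beta=-1$, and
\[
\Sigma\ge S(y_0)-0.6\,(y_0/C+\tan1)/C>0.071-0.065>0.
\]

\emph{Case $y_0\le1.477$.} Here $\chi=0$, and so $\Sigma\ge S(y_0)\ge0$.

\subsection{The Region $\Omega_1$ for $\beta\ge0$}

Now $CP=\chi+M$, where $M=\int_0^\beta F$ is taken along the line. If $\beta\le0.5$ or $\sigma\ge11$, then $P\ge0$ by Lemma~\ref{lem:force}. In the remaining cases we show that $\chi+M>0$, and that $\chi+M\ge Z$ when $z>1$. This gives $\Sigma\ge0$, and then $\cD\le0$ by Lemma~\ref{lem:transport}.

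The function $z/4-G(z)$ is nondecreasing. As long as $z\ge1$, integrating~\eqref{eq:F} with $\arcosh y\ge\arcosh m$ gives
\begin{equation}\label{eq:M}
\begin{gathered}
M\ge M_1:=(\arcosh m+L(\beta))\sin\beta-\int_0^\beta y\sin x\dd x,\\
\int_0^\beta y\sin x\dd x=\frac{m^2}C\Big(\beta+\sigma\log\frac y{y_0}\Big).
\end{gathered}
\end{equation}

\emph{Case $\sigma_1\le\sigma\le3.61$.} Here $\beta\le1.13$. First consider the line $\sigma=\sigma_1$ with $0.5\le\beta\le\beta_1$. The derivative of $M_1$ has the sign of
\[
\arcosh m+\arsinh p-p\sqrt{1+p^2}\,(z-1).
\]
This expression decreases, because $z\ge3.45$ and $p/(\sigma+p)\le0.351$. The end values of $M_1$ are $0.731\ldots$ and $0.338\ldots$, so $M\ge0.338$ on this part of the line.

At fixed $\beta$ we have $\partial_\sigma F=z^2\big(p-(y^2-1)^{-1/2}\big)/C$. Since $y\ge4.41$ and $z\le5.33$, it follows that $\partial_\sigma M\ge-0.05$. Put $\lambda=(\beta-\beta_1)_+$. As $\sigma(y_1,\cdot)$ is convex with slope above $4.2$ at $\beta_1$, we have $\sigma-\sigma_1\ge4.2\lambda$. With $F\ge-2.25$, we obtain
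\[
\chi+M\ge0.338+1.15(\sigma-\sigma_1)-2.25\lambda\ge0.338+2.5\lambda.
\]
On the other side, $\sin\mu\le\Theta(y_1,\beta)$ gives $\tan(\mu/2)\le0.0454+0.21\lambda$.
\begin{itemize}
\item If $\lambda=0$, then $z\le4.526$ and $p\le1.678$, so $Z\le0.327$.
\item If $\lambda>0$, then $z\le3.457$ and $p\le2.12$, so $Z\le0.3+1.4\lambda$.
\end{itemize}

\emph{Case $3.61\le\sigma\le11$.} Here $\chi=0.6$. For $\beta\in[0,0.5]$ we have $y\le1.1m$, so by~\eqref{eq:M} the value of $M$ at $\beta=0.5$ is at least
\[
0.479(\arcosh m+0.522)-0.135m.
\]
This is concave in $m$. It is at least $0.677$ for $\sigma\le6$, and at least $0.507$ for $\sigma\le11$.

Beyond $\beta=0.5$ we use Lemma~\ref{lem:force}(a) and $\mathrm d\beta=\cot(\beta-\arccot\sigma)\dd y/y$. They show that $M$ loses at most
\[
\max_\beta\big[\psi(\beta)\cot(\beta-\arccot\sigma)\big]\int_{3.94}^{y_1}\Big(1-\frac{3.94}y\Big)\dd y.
\]
The integral is below $0.689$. The bracket is largest for the smallest $\sigma$, at $\beta=0.5+0.8/1.83$. It is below $1.017$ for $\sigma\ge3.61$, and below $0.822$ for $\sigma\ge6$. In both ranges $M\ge-0.06$, so $\chi+M\ge0.54$.

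On the other side, $\sin\mu\le0.123$ gives $\tan(\mu/2)\le0.06174$.
\begin{itemize}
\item If $p\le2.8$, then $z\le3.99$, so $Z\le0.45$.
\item If $p\ge2.8$ and $z>1$, then $z\le2.271$ and $p\le6.68$, so $Z\le0.535$.
\end{itemize}

\subsection{Radial Headings and Small Levels}

Let $\sigma\to\infty$. On the part of a line where $y\le y_1$ we have $|p|=O(\sigma)$. The force $F$ vanishes unless $y>1$, which requires $|p|$ to be of order $\sigma$. There $z<1$, so $F\cos^2\beta=O(\sigma^{-3})$. At $\beta=0$ we have $P=0$ and $\Sigma=\Lambda/\sigma$. Hence $\Sigma=O(1/\sigma)$ uniformly.

Since $\sigma\ge\sqrt{C^2/y^2-1}$, the oscillation of $V(\varepsilon,\cdot)$ is $O(\varepsilon)$. As $V(y,0)$ is constant for $y\le1$, the function $V$ is bounded. Finally, $V_\beta\to0$ as $\beta\to\pm\pi/2$, and the transport equation then shows that $V_y$ extends continuously to these headings. This completes the proof of Proposition~\ref{prop:V}. \qed

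\end{document}
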